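\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\Dl{\Delta\lambda}

\begin{document}
\title{Inhomogeneous Stability of the Non Singular Origin of the Universe and the Size of the Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the scale invariant two measures theory with a curvature squared term, Guendelman found that an Einstein static origin of the Universe is stable under homogeneous perturbations if the present vacuum energy density $\Dl$ is positive and below a ceiling $\Dl_h$. All these static solutions are unstable under inhomogeneous perturbations. We add to the Einstein frame action two scale invariant terms of khronometric type, built from the dilaton, with couplings $\eta$ and $\gamma$. A static universe that is linearly stable for every scalar, vector and tensor mode then exists if and only if $0<\Dl<96\eta\,\Dl_h/(3+8\eta)^2$, with one exceptional value excluded. The ceiling is now proportional to a coupling that experiment limits to $\eta\lesssim10^{-5}$. If the Universe must also evolve classically to the present vacuum without the perturbation equations becoming singular, $\Dl$ is fixed by the other constants of the theory to a relative accuracy $9\eta^2$. We prove that such histories exist, that they are geodesically complete, and that each linear mode on them is bounded for all time. They contain no early inflationary stage.
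\end{abstract}

\maketitle

Quantum field theory predicts neither the sign nor the size of the vacuum energy, and its natural estimates exceed the observed value by many orders of magnitude. This is the Cosmological Constant Problem \cite{Weinberg}. One way to approach it is to ask which values of the vacuum energy allow the Universe to have a non singular origin. Here we show that, in a definite model, these values are positive and lie in a parametrically narrow range.

The origin we consider is that of the ``Emergent Universe'' \cite{EM,EMT}, which tends to a closed Einstein static universe as $t\to-\infty$. Guendelman \cite{essay,long}, building on \cite{chile}, studied it in a scale invariant two measures theory (TMT). He found that the static state exists and is stable when the present vacuum energy density $\Dl$ satisfies
\be\label{old}
0<\Dl<\Dl_h\equiv\frac{1}{12(-\epsilon)\kappa^2}\,\frac{f_2}{f_2+\kappa^2\epsilon f_1^2},
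\ee
where the constants are those of the action (\ref{tmt}) below. Later work has examined the vacuum structure of this model \cite{GL}, related TMT models \cite{CGKHL,GHLNP}, protection against quantum collapse \cite{CGHL}, and most recently an exit from the static state by tunneling \cite{GHL}.

The stability behind (\ref{old}) refers to homogeneous and isotropic perturbations. Inhomogeneous ones are more demanding: for a fluid in General Relativity they require a sound speed with $c_s^2>1/5$ \cite{Gibbons,BEMT}, while the homogeneous mode requires $c_s^2<-1/3$. Other models escape this conflict by using an elastic medium with a negative cosmological constant \cite{Graham}, or the higher spatial curvature terms of Ho\v{r}ava gravity, where oscillating universes occur for either sign of the cosmological constant \cite{Fukushima}. Neither selects a small positive vacuum energy. The bound (\ref{old}) also contains no small number, since $\Dl_h$ is one quarter of the energy density of the corresponding static universe.

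In this paper we address both points with one addition to the action. We first find the exact range of $\Dl$ for which the static state is stable against all linear perturbations, Eq.~(\ref{window}). We then follow the Universe to the present vacuum, which replaces the inequality by an approximate equality, Eqs.~(\ref{pin}) and (\ref{suff}). The longer proofs are given in the appendices.

The TMT \cite{GK,G99,GKatz} uses, besides $\sqrt{-g}$, a metric independent density $\Phi$. The model of \cite{essay} is
\be\label{tmt}
S=\int\left(U+\epsilon R^2\right)\sqrt{-g}\,d^4x+\int\left(-\frac R\kappa+\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-V\right)\Phi\,d^4x ,
\ee
in the first order formalism and signature $(+,-,-,-)$, with $V=f_1e^{\alpha\phi}$, $U=f_2e^{2\alpha\phi}$ and $\alpha>0$. An integration constant $M\neq0$ breaks the scale symmetry. We take from \cite{essay,long} the Einstein frame action, including a term $\Lambda$ for the zero point fluctuations:
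\be\label{eff}
S_{\rm eff}=\int\sqrt{-\bar g}\,d^4x\left[-\frac{\bar R}{\kappa}+P\right],\qquad
P=\frac{\chi X}{\chi-2\kappa\epsilon R}-\frac{\epsilon R^2+U}{(\chi-2\kappa\epsilon R)^2}-\Lambda .
\ee
Here $X=\frac12\bar g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$, $\chi=2U/(M+V)$, and $R$ is an auxiliary field. Put
\be
Y=\frac{\chi}{\chi-2\kappa\epsilon R},\qquad b=\frac1{4\kappa^2\epsilon},\qquad W=\frac{(f_1+Me^{-\alpha\phi})^2}{4f_2}.
\ee
Then $P=YX-b(Y-1)^2-WY^2-\Lambda$, and eliminating $Y$ leaves a perfect square,
\be\label{P}
P=-\Dl-\frac{(X-X_0)^2}{4G(\phi)},\qquad X_0=-2b,\quad G=-(b+W),\quad\Dl=b+\Lambda .
\ee
As $\phi\to-\infty$ we have $|G|\to\infty$, so $\Dl$ is the vacuum energy density of that region, the present Universe. As $\phi\to\infty$, $G$ tends to a constant $G_\infty$, which we assume non zero, and $\Dl_h=X_0^2/(12G_\infty)$.

The dilaton rolls in the static universe, so it defines a unit vector $u_\mu=\partial_\mu\phi/\sqrt{2X}$. In the Einstein frame a scale transformation only shifts $\phi$, and it leaves $u_\mu$ unchanged. The symmetry therefore allows the action
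\be\label{new}
S=S_{\rm eff}-\frac1\kappa\int\sqrt{-\bar g}\,d^4x\left[\gamma(\nabla_\mu u^\mu)^2+2\eta\,(u^\nu\nabla_\nu u_\mu)(u^\rho\nabla_\rho u^\mu)\right].
\ee
We take $\gamma>0$ and $0<\eta<3/8$. The added terms are those of khronometric gravity, due to Blas, Pujol\`as and Sibiryakov \cite{BPS1,BPS2} (see also \cite{Jacobson}), with the dilaton defining the preferred time. A kinetic function for the same scalar has been combined with an acceleration term before, for example in the modified dynamics of \cite{BS}. As with $\Lambda$, we add these terms directly in the Einstein frame.

In the derivations we set $\kappa=2$ and write $\ell=1+3\gamma/2$. On slices of constant $\phi$, with lapse $N$, metric $h_{ij}$ and extrinsic curvature of trace $K$ and traceless part $\tilde K_{ij}$, the action reads
\be\label{adm}
S=\int dt\,d^3x\,N\sqrt h\left[\frac12\tilde K_{ij}\tilde K^{ij}-\frac\ell3K^2+\frac12{}^{(3)}\!R+\eta\,h^{ij}\partial_i\ln N\,\partial_j\ln N+P\right].
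\ee
For a closed Friedmann universe with $H=\dot a/a$ and $\rho=2XP_X-P$ it gives
\be\label{fried}
3\ell H^2+\frac3{a^2}=\rho,\qquad \ell(2\dot H+3H^2)+\frac1{a^2}=-P .
\ee
The dilaton equation follows from these when $\dot\phi\neq0$.

Scalar perturbations are described by the lapse $N=e^\psi$ and the curvature perturbation $\zeta$. We expand them in harmonics of the unit three sphere, with eigenvalues $k_n^2=n(n+2)$, and put $q_n=k_n^2-3$. On any solution of (\ref{fried}) the quadratic Lagrangian is (Appendix A)
\be\label{L2}
L_n=a^3Q_n(\dot\zeta-H\psi)^2+a\left(D_n\psi^2+2q_n\psi\zeta+q_n\zeta^2\right),
\ee
\be\label{QD}
Q_n=\frac{2\ell q_n}{2+\gamma k_n^2},\qquad D_n=\eta k_n^2-s,\qquad s\equiv-a^2X\rho_X .
\ee
The constraint determines the lapse only if $D_n\neq0$. For $n=1$ the Lagrangian is $aD_1\psi^2$, so $\psi=0$, and $\zeta$ is pure gauge. Vector modes do not propagate, and tensor modes are the same as in General Relativity, with frequencies $k_n/a_0$, $n\geq2$, on a static universe of radius $a_0$.

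On that universe, eliminating $\psi$ gives the scalar frequencies
\be\label{omega}
a_0^2\omega_0^2=\frac{3-s}{\ell s},\qquad
a_0^2\omega_n^2=\frac{(2+\gamma k_n^2)\left[(1-\eta)k_n^2-3+s\right]}{2\ell\,(\eta k_n^2-s)}\quad(n\geq2).
\ee
We call the static universe \emph{stable} if no $D_n$ vanishes and all these $\omega_n^2$ are positive.

Consider first $\eta=\gamma=0$. In a static universe $XP_X=1/a_0^2$, so $s=-\rho_X/P_X=-1/c_s^2$, and (\ref{omega}) reduces to the known fluid result $a_0^2\omega_n^2=q_nc_s^2-1$ \cite{BEMT}. Homogeneous stability means $0<s<3$. Every mode with $n\geq2$ then grows, at a rate that is unbounded in $n$. This argument holds for any pressure function, so without new terms no choice of the TMT parameters gives a stable origin.

Now restore $\eta$ and $\gamma$. The homogeneous mode still requires $0<s<3$. The numerator of $\omega_n^2$ is then positive for all $n\geq2$, so these modes oscillate exactly when $\eta k_n^2>s$. The strongest condition comes from $k_2^2=8$. Including $D_1\neq0$, the static universe is stable if and only if
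\be\label{swin}
0<s<8\eta,\qquad s\neq3\eta .
\ee
As in the fluid case \cite{Gibbons}, the compactness of space is essential: the unstable wavelengths do not fit in the sphere. In the range (\ref{swin}) every mode with $n\geq2$ has positive kinetic and potential energy. At short wavelengths the scalar has the khronometric speed $c^2=\gamma(1-\eta)/[(2+3\gamma)\eta]>0$.

It remains to translate (\ref{swin}) into a statement about $\Dl$. In the region $\phi\to\infty$, Eq.~(\ref{P}) gives $s=(3X-X_0)/(X_0-X)$. The static equations $XP_X=-P=1/a_0^2$ are therefore solved by
\be\label{static}
\frac X{X_0}=\frac{1+s}{3+s},\qquad\frac1{a_0^2}=\frac{12(1+s)}{(3+s)^2}\,\Dl_h,\qquad\Dl=\frac{12s}{(3+s)^2}\,\Dl_h .
\ee
For $s>0$ these describe a real solution exactly when $X_0>0$ and $\Dl_h>0$. The last expression increases on $0<s<3$, and its endpoint reproduces (\ref{old}). Inserting (\ref{swin}) we obtain our first result: \emph{a stable Einstein static universe exists if and only if $\epsilon<0$, $f_2/(f_2+\kappa^2\epsilon f_1^2)>0$, and}
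\be\label{window}
0<\Dl<\frac{96\,\eta}{(3+8\eta)^2}\,\Dl_h,\qquad\Dl\neq\frac{4\eta}{(1+\eta)^2}\,\Dl_h .
\ee

The window is strictly inside (\ref{old}) and closes as $\eta\to0$. In terms of the energy density $\rho_0=3/a_0^2$ of the static universe,
\be
0<\frac{\Dl}{\rho_0}=\frac{s}{3(1+s)}<\frac{8\eta}3 ,
\ee
whatever the values of $\epsilon$, $f_1$ and $f_2$. As $\phi\to-\infty$ the theory becomes khronometric gravity with a cosmological constant. If matter couples to $\bar g_{\mu\nu}$, solar system tests then give $\eta\lesssim10^{-5}$ \cite{GSS} (our $2\eta$ is the coupling called $\alpha$ there). The ceiling (\ref{old}) is thus lowered by about four orders of magnitude or more.

The result (\ref{window}) concerns only the remote past. We now ask whether the Universe can reach the present vacuum. By a \emph{regular history} we mean a smooth closed Friedmann solution, defined for all $t$, which tends to a stable static universe with $\phi\to\infty$ as $t\to-\infty$, and along which $D_n$ never vanishes for $n\neq1$. By continuity the last condition is $0<s(t)<8\eta$.

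It is convenient to use the dilaton as a clock. Define
\be\label{vars}
\begin{gathered}
\tau=-\frac{\phi}{\sqrt{2X_0/3}},\qquad X=\frac{X_0}3(1+\xi),\qquad w=\frac{dt}{d\tau}=\frac1{\sqrt{1+\xi}},\\
H_\Lambda^2=\frac{\Dl}{3\ell},\qquad B(\tau)=\frac{X_0^2}{36\ell G},\qquad m(\tau)=-\frac{B'}{2B},
\end{gathered}
\ee
where a prime is $d/d\tau$. Then $\rho=\Dl+3\ell B(4-\xi^2)$ and $\rho+P=4\ell B(1+\xi)(2-\xi)$. Equations (\ref{fried}) and $\dot\rho=-3H(\rho+P)$ give a closed system for $\xi$ and $H$,
\begin{align}
(\ln Z)'&=2wH-(1+w^2)m,\qquad Z(\xi)\equiv\left[(1+\xi)(1-\xi/2)^2\right]^{-1/3},\label{Zeq}\\
H'&=w\left[H_\Lambda^2-H^2-B\xi(2-\xi)\right].\label{Heq}
\end{align}
The function $Z$ increases from $1$ to $\infty$ on $0\leq\xi<2$. The radius and $s$ are recovered from
\be\label{as}
\frac1{a^2}=\ell\left[H_\Lambda^2-H^2+B(4-\xi^2)\right],\qquad s=6\ell a^2B\,\xi(1+\xi).
\ee
Conversely, differentiating the first of these along (\ref{Zeq}) and (\ref{Heq}) gives $\dot a/a=H$. A solution of the system for which it is positive therefore solves (\ref{fried}).

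The outcome can be anticipated. For small $\xi$ the dilaton has equation of state close to $-1/3$, so its energy density scales as $a^{-2}$. This density is also proportional to $1/G$, which at late times decays as $e^{-2\mu\tau}$, with $\mu=\alpha\sqrt{2X_0/3}$. The two laws agree only if $H_\Lambda\simeq\mu$, that is, if $\Dl$ is close to
\be
\Dl_*\equiv3\ell\mu^2=\frac{(2+3\gamma)\,\alpha^2}{(-\epsilon)\,\kappa^3},
\ee
where $\kappa$ is restored in the last expression.

Our second result makes this precise for $\eta\leq10^{-4}$. \emph{A regular history can exist only if $f_2<0$ and}
\be\label{pin}
\Dl_*\leq\Dl<(1+9\eta^2)\,\Dl_* .
\ee
\emph{Conversely, suppose that $\epsilon<0$, $f_2<0$, $Mf_1>0$, $\kappa^2|\epsilon|f_1^2\geq|f_2|$ and $\Dl_*\leq\eta^3\Dl_h/40$. Then a regular history exists whenever}
\be\label{suff}
\Dl_*<\Dl\leq\left(1+\tfrac12\eta^2\right)\Dl_* .
\ee
\emph{It is geodesically complete, it has $0<s<3\eta$ at all times, and it tends to de Sitter expansion with vacuum energy $\Dl$. Each linear perturbation mode on it is bounded for $-\infty<t<\infty$.} Necessity is proved in Appendix B, existence in Appendix C and boundedness in Appendix D. The condition on $\Dl_*$ only asks that $\alpha$ be small. Together, (\ref{pin}) and (\ref{suff}) show that $\eta^2$ is the true order of the relative width.

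The sign $f_2<0$ is opposite to the one chosen in \cite{essay}. With $f_2>0$, the function $G$ vanishes between the two flat regions, and the effective potential has a pole that no regular history can cross. With $f_2<0$ the potential is smooth, and the conditions for (\ref{window}) still hold.

These results have definite limits. The stability is linear, and the bounds of Appendix D hold mode by mode. The homogeneous mode has negative energy, as is usual for oscillations of the scale factor, so nonlinear stability is a separate question, as is the strong coupling scale. Regular histories have $H<H_\Lambda$, and so contain neither early inflation nor a hot era. Further fields that supply these may change (\ref{pin}). The window (\ref{window}) does not depend on how the static state ends, and would apply equally to an exit by tunneling of the kind studied in \cite{GHL}. Finally, $\eta$ and $\alpha$ are inputs, and $\Dl$ is selected by the demand for a non singular origin, not relaxed dynamically.

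Within these limits, Guendelman's picture of zero vacuum energy as the threshold for creating the Universe can be made to survive inhomogeneous perturbations, and the term that achieves this also makes the picture much more restrictive. A stable origin places the vacuum energy above the threshold by at most a fraction $8\eta/3$ of the initial energy density. A regular passage to the present vacuum then determines its value to a relative accuracy of order $\eta^2$.

\appendix

\section{The quadratic action}

Since $\dot\phi\neq0$, we may leave $\phi$ unperturbed. Spatial diffeomorphisms bring the scalar perturbations to the form $N=e^\psi$, $h_{ij}=a^2e^{2\zeta}\hat h_{ij}$, $N^i=\hat\nabla^i\beta$, where $\hat h_{ij}$ is the unit sphere. Then
\be
NK=3H+3\dot\zeta-\hat\nabla^2\beta-3\hat\nabla\beta\cdot\hat\nabla\zeta,\qquad
\sqrt h\,{}^{(3)}\!R=2ae^\zeta\sqrt{\hat h}\left[3-2\hat\nabla^2\zeta-(\hat\nabla\zeta)^2\right],
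\ee
and $X$ is multiplied by $e^{-2\psi}$. At first order, $\tilde K^i{}_j$ is minus the traceless part of $\hat\nabla^i\hat\nabla_j\beta$.

Take one normalized harmonic, drop the index $n$, and put $v=\dot\zeta-H\psi$. After integration by parts, the second order parts of the five terms in (\ref{adm}) are, in order,
\begin{align}
&\tfrac13a^3k^2q\,\beta^2,\nonumber\\
&-\tfrac13\ell a^3(3v+k^2\beta)^2+\ell a^3\left[\tfrac32H^2\psi^2+9H^2\zeta\psi+\left(9\dot H+\tfrac{27}2H^2\right)\zeta^2\right],\nonumber\\
&a\left[\tfrac32(\zeta+\psi)^2+k^2\zeta^2+2k^2\zeta\psi\right],\nonumber\\
&a\,\eta k^2\psi^2,\nonumber\\
&a^3\left[\tfrac92P\zeta^2-3\rho\,\zeta\psi+\left(X\rho_X-\tfrac12\rho\right)\psi^2\right].
\end{align}
Adding them and using (\ref{fried}),
\be
L=\tfrac13a^3\left[k^2q\beta^2-\ell(3v+k^2\beta)^2\right]+a\left(D\psi^2+2q\psi\zeta+q\zeta^2\right).
\ee
For $n\geq1$ the shift equation gives $\beta=-3\ell v/(\ell k^2-q)$. The first term becomes $3\ell q\,a^3v^2/(\ell k^2-q)=a^3Qv^2$. For $n=0$ there is no shift, and the same formula holds with $Q_0=-3\ell$. This proves (\ref{L2}). For $n=1$ the harmonics obey $\hat\nabla_i\hat\nabla_j\zeta=-\hat h_{ij}\zeta$, so a spatial diffeomorphism removes $\zeta$.

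The vector part of $h_{ij}$ can also be gauged away. A transverse shift then appears only in $\tilde K_{ij}\tilde K^{ij}$. Its equation forces it to be a Killing vector, which is again gauge. A transverse traceless perturbation $h_{ij}=a^2(\hat h\,e^{\theta})_{ij}$ changes neither $K$ nor $N$, so the new terms do not affect it. Its modes obey the usual equation
\be\label{tensor}
\ddot\theta+3H\dot\theta+\frac{k_n^2}{a^2}\theta=0,\qquad n\geq2 .
\ee

\section{The vacuum energy of a regular history}

Consider a regular history. It starts with $0<\xi<2$ and $G>0$. As long as $G>0$, the condition $s>0$ keeps $\xi>0$, and (\ref{Zeq}) keeps $Z$ finite, so $\xi<2$. Thus $\tau$ increases at a rate between $1$ and $\sqrt3$. At $H=H_\Lambda$ the right side of (\ref{Heq}) is negative, so $H<H_\Lambda$ throughout.

If $f_2>0$, then $G\to-\infty$ as $\phi\to-\infty$, and $G$ reaches zero at a finite time. There $B\to\infty$, while $B(4-\xi^2)$ stays bounded by (\ref{as}). Hence $\xi\to2$ and $s\to\infty$, a contradiction.

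So $f_2<0$. After a shift of $\tau$ we can write
\be\label{z}
z^2\equiv\frac G{G_\infty}=1+2\sigma x+x^2,\qquad x=e^{\mu\tau},\qquad\sigma^2=\frac{\kappa^2|\epsilon|f_1^2}{|f_2|+\kappa^2|\epsilon|f_1^2}<1,
\ee
where $\sigma$ has the sign of $Mf_1$. Then $B=B_0/z^2$ with $B_0=\Dl_h/(3\ell)$, and $m=z'/z$. Since $(1+\sigma x)^2\leq z^2$,
\be\label{mbound}
\left|1-\frac m\mu\right|=\frac{|1+\sigma x|}{z^2}\leq\frac1z .
\ee
By (\ref{Zeq}), $(\ln Z)'<(1+w^2)(H_\Lambda-m)$. If $H_\Lambda<\mu$ this would send $\ln Z$ to $-\infty$, whereas $Z\geq1$. This proves $\Dl\geq\Dl_*$.

For the upper bound, define
\be
r=\ell a^2B(4-\xi^2),\qquad\tilde s=\ell a^2B\xi(2-\xi)=\frac{s(2-\xi)}{6(1+\xi)}<3\eta .
\ee
Equations (\ref{Zeq})--(\ref{as}) give
\be\label{r}
1-r=\ell a^2(H_\Lambda^2-H^2),\quad\dot r=-2H\tilde s,\quad\ell a\ddot a=\ell H_\Lambda^2a^2-\tilde s,\quad s=\frac{6r\xi(1+\xi)}{4-\xi^2}.
\ee
In the static limit $1-r_0=\ell H_\Lambda^2a_0^2=\tilde s_0<3\eta$.

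Define $a_1$ by $\ell H_\Lambda^2a_1^2=6\eta$, so that $a_1^2>2a_0^2$. The Universe must reach this radius. Otherwise $r\geq1-6\eta$ for all time, and $a^2\geq r/(4\ell B)$ would diverge. At the first arrival $\dot a\geq0$ and $1-r\leq6\eta$. From then on $\ddot a>H_\Lambda^2a/2$, so $a$ increases without limit and $r<1$. With ${\cal N}=\ln(a/a_1)\geq0$, Eq.~(\ref{r}) yields
\be\label{efold}
1-r\leq6\eta(1+{\cal N}),\qquad1-\frac{H^2}{H_\Lambda^2}\leq(1+{\cal N})e^{-2{\cal N}} .
\ee

Let ${\cal N}_1=3\ln(1/\eta)>27$, and consider the interval ${\cal N}_1\leq{\cal N}\leq2{\cal N}_1$. For $\eta\leq10^{-4}$, Eq.~(\ref{efold}) gives $r>0.96$ and $H^2>(1-\eta^3)H_\Lambda^2$ there. Since $\frac32r\xi\leq s<8\eta$, we have $\xi<5.6\eta$. Moreover
\be
z^2=\frac{a^2}{a_0^2}\,\frac{r_0}{r}\,\frac{4-\xi^2}{4-\xi_0^2}>e^{2{\cal N}},
\ee
so $m\leq\mu(1+\eta^3)$ by (\ref{mbound}).

On this interval $0\leq\ln Z\leq\xi^2/4<8\eta^2$. By the mean value theorem it contains a point where $d\ln Z/d{\cal N}<0.3\eta^2$. At that point, Eq.~(\ref{Zeq}) and $2w/(1+w^2)\geq1-\xi^2/8$ give
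\be
\frac mH=\frac{2w}{1+w^2}\left(1-\frac12\frac{d\ln Z}{d{\cal N}}\right)>1-4.1\eta^2 .
\ee
Therefore
\be
\frac{\Dl}{\Dl_*}=\frac{H_\Lambda^2}{\mu^2}<\frac{(1+\eta^3)^2}{(1-\eta^3)(1-4.1\eta^2)^2}<1+9\eta^2,
\ee
which completes the proof of (\ref{pin}).

\section{Existence of regular histories}

Rescale time so that $\mu=1$. The hypotheses become
\be
\frac1{\sqrt2}\leq\sigma<1,\qquad B_0\geq\frac{40}{\eta^3},\qquad1<H_\Lambda^2\leq1+\frac{\eta^2}2 .
\ee
Adjoin $x'=x$ to (\ref{Zeq}) and (\ref{Heq}). This autonomous system has the fixed point $x=H=0$, $\xi=\xi_0$, where $\xi_0<\eta^3$ is the smaller root of $B_0\xi(2-\xi)=H_\Lambda^2$. It is a stable static universe, and its eigenvalues are $1$ and a non zero imaginary pair. By the unstable manifold theorem there is a solution with $x>0$ that approaches it as $O(e^\tau)$ when $\tau\to-\infty$. We show that this solution has $0<\xi<1.8\eta$ for all $\tau$.

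We first need some properties of $m$, which lies between $0$ and $1$. Put $m_1=\sigma x/z^2$ and $m_2=(1-\sigma^2)x^2/z^4$. Direct differentiation of (\ref{z}) gives
\be
m(1-m)=m_1+m_2,\qquad m'=m_1+2m_2,\qquad m''=(1-2m)(m_1+4m_2).
\ee
For $C_0\equiv1-m^2-m'=1-m-m_2$ it follows that
\be
mC_0=m_1+(1-m)m_2,\qquad-C_0'=m_1+4(1-m)m_2 .
\ee
Since $z^2\geq2(1+\sigma)x$, we have $m_2/m_1\leq(1-\sigma)/(2\sigma)<1/4$. The function $C\equiv H_\Lambda^2-m^2-m'>C_0$ therefore satisfies
\be\label{Cb}
0<C\leq\frac1z+\frac{\eta^2}2,\qquad-C'\leq\frac85mC,\qquad0<m'\leq\frac32C,\qquad|m''|\leq2mC .
\ee

Now let $y=H-m$ and $\nu=(1-w)^2$. The system becomes
\be
Z'=Z(2wy-m\nu),\qquad y'=w(F-2my-y^2),
\ee
where $F=C-B\xi(2-\xi)-m'(w^{-1}-1)$. Define an energy, with the integral taken at fixed $\tau$,
\be
E=Zy^2-\int_0^\xi F\,dZ=Zy^2-CJ_0+BJ_1+m'J_2,
\ee
where $J_0=Z-1$, $J_1=\int_0^\xi\xi(2-\xi)\,dZ$ and $J_2=\int_0^\xi(w^{-1}-1)\,dZ$. On differentiating, the terms in $y^3$ and $yF$ cancel, and we find
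\begin{align}
E'+3mE={}&-m(4w+\nu-3)Zy^2+mB\left[J_1-\nu Z\xi(2-\xi)\right]-mm'\nu Z(w^{-1}-1)\nonumber\\
&+mC(\nu Z-3J_0)-C'J_0+(m''+3mm')J_2 .\label{Edot}
\end{align}
For $0<\xi\leq1.8\eta<10^{-3}$, each of the following functions is within one percent of its leading term:
\be
J_0\simeq\frac{\xi^2}4,\qquad\nu Z\simeq\frac{\xi^2}4,\qquad J_1\simeq\frac{\xi^3}3,\qquad J_2\simeq\frac{\xi^3}{12}.
\ee
Each term on the first line of (\ref{Edot}) is then non positive. By (\ref{Cb}), the second line is at most $mC\xi^2(-0.09+0.55\,\xi)<0$. Hence $z^3E$ decreases as long as $0<\xi\leq1.8\eta$.

As $\tau\to-\infty$, $E$ has a negative limit, because there $F>0$ on $0<\xi<\xi_0$. So $E\leq-{\rm const}/z^3$ with a positive constant. Since $E\geq-CJ_0$, $\xi$ cannot approach zero at a finite $\tau$. The inequality $E<0$ also gives $Zy^2<CJ_0$ and $BJ_1<CJ_0$, whence
\be\label{trap}
|y|<\xi,\qquad\xi<\frac CB\leq\frac{z+\eta^2z^2/2}{B_0}.
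\ee

The function $z$ is increasing. While $z\leq10/\eta^2$, Eq.~(\ref{trap}) gives $\xi<1.5\eta$. For $z\geq10/\eta^2$ we have $m\geq1-0.1\eta^2$, and always $H<H_\Lambda\leq1+0.25\eta^2$. At $\xi=1.8\eta$ we have $2w/(1+w^2)<1-0.4\eta^2$, so (\ref{Zeq}) would give $Z'<0$. This value of $\xi$ is therefore never reached, and the solution exists for all $\tau$.

By (\ref{trap}), $H>-\xi$, so $|H|<H_\Lambda$. Equation (\ref{as}) then defines a finite positive radius, with $r<1$, and (\ref{r}) gives $0<s<3\eta$. At late times $B\to0$, and $H>1/2$ by (\ref{trap}), so (\ref{Heq}) implies $H\to H_\Lambda$. The radius is bounded away from zero and $t$ covers the real line. All timelike and null geodesics are therefore complete.

\section{Perturbations of the regular histories}

On the solution of Appendix C, $D_1>0$, so the $n=1$ mode is trivial. For $n\geq2$ we have $Q_n>0$ and $D_n>5\eta$, so no inhomogeneous mode is ever a ghost. For $n\neq1$ put $\varpi=2a^2Q(\dot\zeta-H\psi)$ and $\Pi=H\varpi-2q\zeta$. The equations of (\ref{L2}) are
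\be\label{modes}
\psi=\frac\Pi{2D},\qquad\dot\zeta=\frac\varpi{2a^2Q}+H\psi,\qquad\dot\varpi=-H\varpi+2q(\psi+\zeta).
\ee
This linear system for $(\zeta,\varpi)$ is regular at all finite times. As $t\to-\infty$ its matrix tends exponentially fast to a constant one with eigenvalues $\pm i\omega_n$. By Gronwall's inequality its solutions are bounded in the past.

In the future, (\ref{modes}) gives
\be
\dot\Pi=-H\Pi+\left(\dot H-\frac q{a^2Q}\right)\varpi,\qquad\varpi=\frac{\Pi+2q\zeta}H ,
\ee
and $\ell\dot H=(1-r-\tilde s)/a^2=O(a^{-2})$.

We also need a bound on $1/D_0=-1/s$. Because $H\to H_\Lambda>1$ and $m\to1$, Eq.~(\ref{Zeq}) gives $Z'>0$ at late times whenever $\xi$ is below a fixed small number. So $\xi$ stays bounded away from zero. In addition $d\ln r/d\ln a=-2\xi/(2+\xi)>-1/4$. Since $s\geq\frac32r\xi$, we conclude that $1/|D_n|=O(a^{1/4})$ for every $n$.

The quantity $\Xi=a^{1/2}|\Pi|+|\zeta|$ then obeys $\dot\Xi\leq{\rm const}\cdot a^{-1/4}\,\Xi$ at late times. As $a$ grows exponentially, $\Xi$ is bounded. Hence $\zeta$ converges, and the lapse and shift perturbations tend to zero.

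The tensor modes (\ref{tensor}) are bounded in the past by the same argument as above. In the future, the derivative of $a|\dot\theta|+|\theta|$ is at most ${\rm const}/a$ times this quantity, so they are bounded as well.

\end{document}
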